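\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\begin{document}
\title{Internal Strain and the Vibrational Entropy of Large Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that internal strain raises the vibrational entropy of large Lennard-Jones clusters. For every morphology assembled from strained face-centred-cubic crystal, and to leading order in the strain, we prove that the fractional drop in the mean vibrational frequency exceeds half the fractional loss of binding energy, and that the quantum harmonic free energy is lowered at all temperatures. The potential is not truncated, and no extrapolation in size is needed.
\end{abstract}
\maketitle

A cluster can lower its surface energy by giving up the packing of the bulk crystal. Icosahedra and decahedra do so by joining twenty or five face-centred-cubic (fcc) crystallites that do not quite fit together. The misfit costs an energy proportional to the number of atoms, $N$, and so these forms give way to fcc beyond a crossover size.

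Doye and Calvo found that the crossover sizes rise steeply with temperature, because the five-fold structures have a lower geometric mean vibrational frequency $\overline\nu$ \cite{DC01}. Their evidence came from particular sequences of clusters with $N<3500$, extrapolated to $N\sim10^7$. For Lennard-Jones (LJ) clusters they later reached $N\approx10^4$, and included quantum effects by replacing the spectrum with a single frequency \cite{DC02}. They noticed that lower frequencies accompany larger strain energies \cite{DC02,C60}, but Ref.~\cite{DC02} leaves the reason open.

A related idea is much older. Zener connected the dilatation and entropy of a self-stressed solid to the pressure and temperature dependence of its moduli \cite{Zener}, and Bocquet has summed fitted entropies of strain around point defects \cite{Bocquet}. Together with the thermal softening found numerically for model rare gas crystals \cite{Feldman,Quesnel}, this suggests the sign of the effect. However, we know of no proof, and of no bound valid for all morphologies.

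In this paper we supply both for the untruncated LJ potential. Let $a_E$ and $a_\nu$ be the large-$N$ limits of $E/N$ and $\overline\nu$ for a structural type, and let $\delta=(a_E-a_E^{\rm fcc})/|a_E^{\rm fcc}|$. In the local cube axes a strain is the sum of a dilatation (type I), a traceless diagonal part (II) and an off-diagonal part (III). Let $f_M$ be the fraction of the strain energy of type $M$. We show that, to second order in the strain,
\begin{equation}
\label{eq:law}
\ln\frac{a_\nu^{\rm fcc}}{a_\nu}=\Gamma\delta,\qquad \Gamma=\sum_M f_M\Gamma_M,
\end{equation}
where the $\Gamma_M$ are constants of the bulk crystal that satisfy
\begin{equation}
\label{eq:main}
\Gamma_{\rm I}>2.13,\qquad \Gamma_{\rm II}>0.50,\qquad \Gamma_{\rm III}>0.55 .
\end{equation}
The excess vibrational entropy per atom, $3k\Gamma\delta$, therefore exceeds $3k\delta/2$ whatever the shape of the cluster and the arrangement of its crystallites. We also show, to the same order, that the quantum harmonic free energy of vibration, including the zero-point energy, is below that of fcc for every temperature and atomic mass.

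We take the nearest-neighbour distance of the relaxed crystal as the unit of length. Lattice vectors are written $\mathbf R=R\mathbf n$, and $y=n_x^4+n_y^4+n_z^4$. The standard sums $A_p=\sum R^{-p}$ and $B_p=\sum yR^{-p}$ \cite{sums} are listed in Table~\ref{table:sums}. The pair potential is $\epsilon c\,(cr^{-12}-2r^{-6})$ with $c=A_6/A_{12}=1.1914$, and $a_E^{\rm fcc}=-8.610\epsilon$. In units of $12c\epsilon$ the force-constant matrix of a pair is
\begin{equation}
K=cK_{14}-K_8,\qquad K_p=r^{-p}(p\,\hat{\mathbf r}\hat{\mathbf r}^T-1).
\end{equation}
In the unstrained crystal $K=\alpha_R\mathbf{nn}^T+\beta_R$, where $\alpha_R=14cR^{-14}-8R^{-8}$ and $\beta_R=R^{-8}-cR^{-14}$. The first two shells have $\alpha_1=8.6796$, $\beta_1=-0.1914$, $\alpha_2=-0.3697$ and $\beta_2=0.0532$. Beyond the first shell $\alpha_R<0<\beta_R$.

\begin{table}
\caption{\label{table:sums}Lattice sums for fcc.}
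\begin{ruledtabular}
\begin{tabular}{ccccc}
$p$ & 6 & 8 & 12 & 14\\
\hline
$A_p$ & 14.45392 & 12.80194 & 12.13188 & 12.05899\\
$B_p$ & 7.690 & 6.603 & 6.1133 & 6.0530\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a symmetric strain $h$ we define
\begin{align}
D(\mathbf q;h)&=\sum_{\mathbf R}(1-\cos\mathbf q\cdot\mathbf R)\,K(\mathbf R+h\mathbf R),\\
L(h)&=\langle\ln\det D\rangle ,
\end{align}
where angle brackets denote the Brillouin zone average.

By a structural type we mean a sequence of minima in which, as $N\to\infty$, the surroundings of all but a vanishing fraction of the atoms become those of a rotated and homogeneously strained fcc crystal. The exceptions lie near surfaces, twin planes and five-fold axes, and are taken to contribute nothing extensive. This is the usual description of multiply twinned particles \cite{Howie}. The trace of a power of the Hessian is a sum over closed paths whose steps have weights decaying as $r^{-8}$. Each moment of the spectrum, and hence the spectrum itself, thus tends to that of the strained crystal averaged over the atoms. Denoting this average by $\av$, we have
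\begin{equation}
\label{eq:local}
6\ln(a_\nu/a_\nu^{\rm fcc})=\Delta L\equiv\av L(h)-L(0).
\end{equation}
Here $a_\nu^{\rm fcc}$ is the bulk value. If a vanishing fraction of modes were so soft as to affect the logarithm, they could only lower $a_\nu$ further.

As $L$ and the energy are unchanged when a cubic symmetry is applied to $h$, we may include these 48 operations in $\av$. Only the mean dilatation then survives at first order, and the three types of strain do not mix at second order. We treat each type separately, quoting changes per unit of $\av(\tr h/3)^2$ for type I and of $\av\tr h^2$ for the others.

We write $h\mathbf n=s\mathbf n+\mathbf v$ with $\mathbf v\perp\mathbf n$. The values of $m=\av s^2$ are given in Table~\ref{table:modes}. Expanding the length of a strained bond gives
\begin{equation}
\av r^{-p}=R^{-p}(1+b_p),\quad b_p=p\left[\tfrac12(p+2)m-\sigma\right],
\end{equation}
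where $\sigma=\av(s+|h\mathbf n|^2/2)$ is independent of $\mathbf n$.

The value of $\sigma$ is fixed by equilibrium. A minimum is stationary under uniform scaling, so $c\sum r^{-12}=\sum r^{-6}$ and $E=-\epsilon c\sum r^{-6}$, the sums being over pairs. With $m_p=A_p^{-1}\sum mR^{-p}$, these relations become
\begin{equation}
\sigma=14m_{12}-4m_6,\qquad \delta=84m_{12}-48m_6 .
\end{equation}
The mean dilatation is therefore of second order, and is a sum of contributions from the three types. So is $\Delta L$, which establishes Eq.~(\ref{eq:law}) with $\Gamma_M=-\Delta L/6\delta$ for each type.

\begin{table}
\caption{\label{table:modes}Properties of the three types of strain. $\eta$ and $\kappa$ are the constants in Eq.~(\ref{eq:master}). The last two columns are lower bounds.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & $m$ & $\sigma$ & $\delta$ & $\eta$ & $\kappa$ & $-\Delta L$ & $\Gamma_M$\\
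\hline
I & 1 & 10 & 36 & & & 461 & 2.13\\
II & $(3y-1)/6$ & 0.7966 & 2.395 & 2.7 & 12.8 & 7.31 & 0.508\\
III & $(1-y)/3$ & 1.6912 & 6.403 & 11.8 & 47 & 21.3 & 0.554\\
\end{tabular}
\end{ruledtabular}
\end{table}

From now on $D$ refers to $h=0$, and $G=D^{-1}$. Let $D'$ be the first-order change in $D$, and let $\Xi=\sum(1-\cos\mathbf q\cdot\mathbf R)\,\Xi_{\mathbf R}$ be its average change through second order. Then
\begin{equation}
\label{eq:dL}
\Delta L=\langle\tr G\Xi\rangle-\tfrac12\langle\tr(GD')^2\rangle .
\end{equation}
The strained bond points along $(1-v^2/2)\mathbf n+(1-s)\mathbf v$, so the first-order change in $K_p$ is
\begin{equation}
\label{eq:K1}
K_p'=pR^{-p}\left[s(1-p\,\mathbf{nn}^T)+\mathbf{vn}^T+\mathbf{nv}^T\right],
\end{equation}
and, with $V=\av\mathbf{vv}^T$ and $\mathbf z=\av s\mathbf v$,
\begin{align}
\label{eq:Xi}
\Xi_{\mathbf R}={}&cR^{-14}b_{14}(14\mathbf{nn}^T-1)-R^{-8}b_8(8\mathbf{nn}^T-1)\nonumber\\
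&+\alpha_R\left[V-(\tr V)\mathbf{nn}^T\right]\nonumber\\
&+(72R^{-8}-210cR^{-14})(\mathbf{zn}^T+\mathbf{nz}^T).
\end{align}

To control $G$ we compare $D$ with the matrix for nearest-neighbour springs, $\ell=\sum_{R=1}(1-\cos\mathbf q\cdot\mathbf R)\mathbf{nn}^T$. Let $\ell_2$ be the same sum over the second shell, and put $t=\tr\ell$ and $t_2=\tr\ell_2$. Let $\ell_\perp$ be obtained from $\ell$ by turning each $\mathbf n$ in $\mathbf{nn}^T$ through a right angle within its cube face. Inequalities between matrices refer to their quadratic forms.

Put $S_i=\sin(q_i/\sqrt2)$, $C_i=\cos(q_i/\sqrt2)$ and $J=\sum_{i<j}(C_i-C_j)^2$. For a unit vector $\mathbf u$ put $w_i=S_iu_i$. Direct summation gives $t=4|\mathbf S|^2+2J$, $t_2=4|\mathbf S|^2$, $\mathbf u\cdot\ell_2\mathbf u=4|\mathbf w|^2$ and
\begin{align}
\mathbf u\cdot\ell\mathbf u={}&\Omega+|\mathbf w|^2+\Big(\sum w_i\Big)^2\nonumber\\
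&+\sum_{i<j}(C_i-C_j)^2(u_i^2+u_j^2),\\
\mathbf u\cdot(\ell_\perp-\ell)\mathbf u={}&4|\mathbf w|^2-4\Big(\sum w_i\Big)^2,
\end{align}
where $\Omega=\sum_{i<j}(S_iu_j+S_ju_i)^2=|\mathbf S|^2-2|\mathbf w|^2+(\sum w_i)^2$. Now $\Omega\ge0$, and any two terms of $J$ add up to at least $J/3$. Hence
\begin{equation}
\label{eq:geom}
\ell\ge\frac{|\mathbf S|^2}{2}+\frac J3\ge\frac t8,\quad \ell_2\le4\ell,\quad \ell_\perp\le\ell+\frac t2 .
\end{equation}
Also $\ell_2\le t_2\le t$. The absolute row sums of $\ell$ are $2\sum_{j\ne i}(1-C_iC_j+|S_iS_j|)$, so $\ell\le8$.

We next show that throughout the zone
\begin{equation}
\label{eq:sandwich}
3.68\,\ell\le D\le\alpha_1\ell .
\end{equation}
Any lattice vector is an integer combination $\sum j_i\mathbf d_i$ of three orthogonal vectors, two from the first shell and one from the second. Averaging over the signs of the $j_i$ turns $1-\cos\mathbf q\cdot\mathbf R$ into $1-\prod\cos(j_i\mathbf q\cdot\mathbf d_i)$, which is at most $\sum j_i^2(1-\cos\mathbf q\cdot\mathbf d_i)$. As $t_2\le t$, its average over the cubic group is at most $R^2t/12$. Since $\sum\beta_RR^2=A_6-cA_{12}=0$, the $\beta_R$ terms of $D$ have a non-positive sum, and the upper bound follows.

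For the lower bound we need
\begin{equation}
\label{eq:W}
W\equiv8\sum_{R^2\ge3}R^{-8}(1-\cos\mathbf q\cdot\mathbf R)\mathbf{nn}^T\le2.37\,\ell .
\end{equation}
If $t\ge8$ then $\ell\ge1$, whereas $W\le\frac{16}{3}(A_8-12.375)<2.28$.

If $t<8$, we write the first-shell vectors as differences of the vertices $\mathbf r_j$ of a unit tetrahedron and put $\theta_j=\mathbf q\cdot\mathbf r_j$, so that $t=16-|\sum e^{i\theta_j}|^2$. By adding a constant to the $\theta_j$ and a reciprocal lattice vector to $\mathbf q$, we can arrange that $|\theta_j|\le\pi$ and $\sum\cos\theta_j>\sqrt8$. Any two cosines then add up to more than $\sqrt8-2$, which forces $\cos\frac12(\theta_j-\theta_k)>\sqrt2-1$. It follows that $1-\cos\mathbf q\cdot\mathbf R\ge0.633\,(\mathbf q\cdot\mathbf R)^2/2$ in the first shell. In $W$ we use $1-\cos\mathbf q\cdot\mathbf R\le(\mathbf q\cdot\mathbf R)^2/2$. Both quadratic forms are now compared with sums of $(\mathbf n\cdot e\,\mathbf n)^2$, where $e$ is the symmetric part of $\mathbf{qu}^T$. For $e$ of type I, II and III the ratio of these sums, $8\sum_{R^2\ge3}mR^{-6}/\sum_{R=1}m$, is 1.14, 1.49 and 1.02. Equation~(\ref{eq:W}) follows because $1.50/0.633<2.37$.

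Dropping positive terms, we have $D\ge\alpha_1\ell+\alpha_2\ell_2-W+\beta_1t+\beta_2t_2$. The last two terms equal $-0.553|\mathbf S|^2-0.383J\ge-1.149\ell$. Thus $D\ge(8.6796-1.479-2.37-1.149)\ell$, which completes the proof of Eq.~(\ref{eq:sandwich}). The change in $D$ under strain is bounded by a multiple of $|h|t$, so this also shows that $L$ is analytic near $h=0$.

Equation~(\ref{eq:sandwich}) has three consequences. Firstly, $\langle\tr G\ell\rangle\ge3/\alpha_1$. Secondly, the eigenvalues of $\ell$ are at least $t/8$ and add up to $t$, so convexity gives $\tr\ell^{-1}\le(8+8+\frac43)/t$. Watson's integral is $\langle12/t\rangle=1.34466$ \cite{Watson}, and hence $\langle G\rangle$, which is a scalar by symmetry, is at most $0.176$. Thirdly, for any symmetric matrix $X(\mathbf q)$ the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:CS}
\langle\tr(GD')^2\rangle\ge\frac{P^2}{\langle\tr(DX)^2\rangle}\ge\frac{P^2}{\alpha_1^2\langle\tr(\ell X)^2\rangle},
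\end{equation}
where $P=\langle\tr D'X\rangle$.

We can now bound $\Gamma_{\rm I}$. Let $D_8$ be the dynamical matrix formed from $K_8$ alone. For a dilatation $b_{14}=-28$ and $b_8=-40$, so $D'=-14D-6D_8$ and $\Xi=-56D-2D'$. Completing the square in Eq.~(\ref{eq:dL}) gives
\begin{equation}
\Delta L=-162-\tfrac12\left\langle\tr[G(D'+2D)]^2\right\rangle .
\end{equation}
We apply the first inequality of Eq.~(\ref{eq:CS}) to $D'+2D$ with $X=1$. Here $\langle\tr D\rangle=11cA_{14}-5A_8=94.03$ and $\langle\tr D_8\rangle=5A_8$, so $|P|>1512$. Also $\langle\tr D^2\rangle=\langle\tr D\rangle^2/3+\sum\tr K^2<3814$. Therefore $\Delta L<-461$.

For the shears we divide $\Xi$ into the part $\Xi_{\rm near}$ from the first two shells and the remainder. Let $\tr_+$ denote the sum of the positive eigenvalues. Suppose that $\Xi_{\rm near}\le-\eta\ell$ and $\sum_{R^2\ge3}\tr_+\Xi_{\mathbf R}\le\kappa$. As $0\le\langle(1-\cos\mathbf q\cdot\mathbf R)G\rangle\le2\langle G\rangle$, we obtain
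\begin{equation}
\label{eq:master}
\Delta L\le0.352\,\kappa-\frac{3\eta}{\alpha_1}-\frac{P^2}{2\alpha_1^2\langle\tr(\ell X)^2\rangle}.
\end{equation}
It remains to find $\eta$, $\kappa$ and a suitable $X$.

In the first two shells $\mathbf z=0$ by symmetry. For type II, $V$ vanishes in the second shell, and in the first it is a quarter of the projector that appears in $\ell_\perp$. Equation~(\ref{eq:Xi}) gives
\begin{align}
\Xi_{\rm near}={}&-8.196\ell-0.872t+2.170\ell_\perp\nonumber\\
&-0.069\ell_2+0.191t_2 .
\end{align}
For type III, $V\le(1-\mathbf{nn}^T)/6$ in the first shell. Omitting the negative second-shell terms in $V$ and in the unit matrix,
\begin{equation}
\Xi_{\rm near}\le-31.55\ell+0.553t+3.803\ell_2 .
\end{equation}
By Eq.~(\ref{eq:geom}) we may take $\eta=2.7$ and $11.8$, respectively.

For the distant shells put $x=cR^{-6}<0.045$. For a shear $\tr V=1/3-m$, and so $|\mathbf z|^2\le m(1/3-m)$. After omitting the negative term $\alpha_RV$, the matrix $R^8\Xi_{\mathbf R}$ has a longitudinal element, two equal transverse elements and an off-diagonal vector, given by
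\begin{align}
\lambda_\parallel&=(56-182x)\sigma+\tfrac13(8-14x)-(288-1470x)m,\nonumber\\
\lambda_\perp&=(40-112x)m-(8-14x)\sigma,\\
|\lambda_\times|&\le(72-210x)\sqrt{m(1/3-m)}\le12.\nonumber
\end{align}
Its $\tr_+$ is at most $\max(\lambda_\parallel,0)+2\max(\lambda_\perp,0)+|\lambda_\times|$. For type III, $m\le2/9$, so $\lambda_\perp<0$ and $\lambda_\parallel<98$. As $110(A_8-12.375)<47$, we may take $\kappa=47$.

Type II needs slightly more care. The third and fourth shells have $m=1/12$. In the third $\lambda_\parallel=22.08$, $\lambda_\perp=-2.96$ and $|\lambda_\times|<9.06$, so the only positive eigenvalue is below 25.1. In the fourth $\mathbf z=0$, and that eigenvalue is 22.8. Further out $\lambda_\parallel\le47.3-273m$. If $m\le0.159$, then $\lambda_\perp<0$ and $\tr_+\le47.3-273m+72\sqrt{m/3}<49$. Otherwise $\lambda_\parallel<4$ and $\lambda_\perp<7$, so $\tr_+<30$. The total is at most $25.1\times0.3432+49\times0.0838$, and we may take $\kappa=12.8$.

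To choose $X$, we label the six nearest-neighbour lines by $b$ and put $\gamma_b=\cos\mathbf q\cdot\mathbf n_b$. Then $\ell=4-2Y$ with $Y=\sum\gamma_b\mathbf n_b\mathbf n_b^T$. For type III we take $X=h$, for which $\langle\tr(\ell h)^2\rangle=16+2\sum s_b^2=18$. By Eq.~(\ref{eq:K1}), $\sum\tr K_p'h=A_p[2p/3-p(p+2)m_p]$, and so $|P|>303$.

For type II we take $X=\sum s_b\gamma_b\mathbf n_b\mathbf n_b^T$. Here $\sum s_b^2=1/2$, perpendicular lines have equal $s_b$, and the strains of the four lines oblique to $b$ add up to $-2s_b$. Only the first shell contributes to $P$, which equals $(182c-56)/2>80.4$. Up to fourth order the non-zero averages of the $\gamma_b$ are $\langle\gamma_b^2\rangle=1/2$, $\langle\gamma_b^4\rangle=3/8$, $\langle\gamma_b^2\gamma_{b'}^2\rangle=1/4$, and the products around a triangle ($1/4$) or a skew quadrilateral ($1/8$) of the unit tetrahedron. These give $\langle\tr X^2\rangle=1/4$, $\langle\tr YX^2\rangle=1/32$ and
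\begin{equation}
\langle\tr(YX)^2\rangle=\tfrac12\left(\tfrac38+\tfrac1{16}-\tfrac14+\tfrac1{32}\right)=\tfrac7{64}.
\end{equation}
The four terms come from equal indices, alternating pairs, adjacent pairs and quadrilaterals. Hence $\langle\tr(\ell X)^2\rangle=4-\frac12+\frac7{16}=\frac{63}{16}$.

Equation~(\ref{eq:master}) now gives $\Delta L\le4.51-0.93-10.89$ for type II and $\Delta L\le16.55-4.07-33.85$ for type III. This completes Table~\ref{table:modes} and proves Eq.~(\ref{eq:main}).

The same estimates cover the quantum case. By the product formula for $\sinh$, the change in the harmonic free energy per atom is $\frac12kT\sum_{j=-\infty}^{\infty}\Delta L(\xi_j)$. Here $\Delta L(\xi)$ is evaluated with $D+\xi$ in place of $D$, and $\xi_j$ is $(2\pi jkT/\hbar)^2$ in the units of $D$. At $T=0$ the sum becomes an integral. It is therefore enough to show that $\Delta L(\xi)<0$ for all $\xi\ge0$.

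Equation~(\ref{eq:dL}) still holds, with $G=(D+\xi)^{-1}$. For type I, Eq.~(\ref{eq:Xi}) gives
\begin{equation}
\Xi\le-147\ell-6.64t+16.36\ell_2+40W\le-13\ell,
\end{equation}
where we used $\ell_2\le t$, then $\ell_2\le4\ell$ and Eq.~(\ref{eq:W}). Both terms of Eq.~(\ref{eq:dL}) are thus negative. For the shears we repeat the derivation of Eq.~(\ref{eq:master}) with the same $X$, using $G\le1/\xi$, $D\le8\alpha_1<70$ and $\langle t\rangle=12$. The result is
\begin{align}
\Delta L(\xi)\le{}&2\kappa\min(0.176,1/\xi)-\frac{12\eta}{70+\xi}\nonumber\\
&-\frac{\rho}{1360+140\xi+\xi^2},
\end{align}
where $\rho=P^2/2\langle\tr X^2\rangle$ exceeds $12\,900$ for type II and $45\,900$ for type III. For $\xi\le1/0.176$ the last term has magnitude above 5.8 and 20.9, respectively, and outweighs the first. It continues to do so up to $\xi=20$, because $\xi/(1360+140\xi+\xi^2)$ is increasing there. For $\xi\ge20$ we have $\rho\xi\ge840\eta(70+\xi)$, so the two negative terms add up to at most $-12\eta/\xi$. Since $12\eta>2\kappa$, the quantum result follows.

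We now return to the structural phase diagram. In Ref.~\cite{DC01} a structure overtakes fcc at $kT=\Delta E/[(3N-6)\ln(\overline\nu_{\rm fcc}/\overline\nu)]$. By Eq.~(\ref{eq:law}) this temperature tends at large $N$ to
\begin{equation}
kT^*=|a_E^{\rm fcc}|/3\Gamma ,
\end{equation}
which Eq.~(\ref{eq:main}) shows to be positive and below $5.8\epsilon$. The magnitude of the strain has cancelled. If the five-fold structure has an advantage $g(T)N^{2/3}$ in surface free energy, and edge terms are neglected, the crossover to fcc lies at
\begin{equation}
\label{eq:cross}
N^{1/3}=\frac{g(T)}{(a_E-a_E^{\rm fcc})(1-T/T^*)}.
\end{equation}
Heating therefore removes a fixed fraction $T/T^*$ of the strain penalty, however small that penalty is. This explains how a frequency difference of only 0.2\% can displace the decahedral boundary so far.

The published fits provide a check. For icosahedral, decahedral and fcc clusters Ref.~\cite{DC02} gives $-a_E/\epsilon=8.5320$, 8.6027 and 8.6101, and $a_\nu=0.5097$, 0.5193 and 0.5202. The two strain energies differ by a factor of more than ten, yet they yield similar values, $\Gamma\approx2.2$ and $2.0$, as Eq.~(\ref{eq:law}) would lead one to expect. The corresponding values of $kT^*/\epsilon$ are about 1.3 and 1.4, roughly twice the bulk melting temperature. The divergence in Eq.~(\ref{eq:cross}) is thus pre-empted by melting, by which point the denominator alone has multiplied the decahedral crossover size by about seven.

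These figures also show that our bounds for the shears are not sharp, and there are other limitations. Like the elastic theory of the strain energy \cite{Howie}, our calculation is of second order in the strain. As the remainder is cubic, $\Gamma>1/2$ holds exactly for all sufficiently small strains, but we have not determined the threshold. For the finite strains of real icosahedra and decahedra, the evidence that higher orders are modest is the agreement just described. We have treated only the volume term, so $g(T)$ must still be computed, and we have not considered anharmonicity or the many-body potential used for silver in Ref.~\cite{DC01}. Within these limits, the entropic advantage of five-fold clusters survives to arbitrarily large sizes, is not reversed by quantum effects, and is shared by every other self-stressed arrangement of fcc crystallites.

\begin{thebibliography}{99}
\bibitem{DC01} J. P. K. Doye and F. Calvo, Phys. Rev. Lett. \textbf{86}, 3570 (2001); cond-mat/0011466.
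\bibitem{DC02} J. P. K. Doye and F. Calvo, J. Chem. Phys. \textbf{116}, 8307 (2002); cond-mat/0112018.
\bibitem{C60} J. P. K. Doye, D. J. Wales, W. Branz, and F. Calvo, Phys. Rev. B \textbf{64}, 235409 (2001); cond-mat/0106637.
\bibitem{Zener} C. Zener, Trans. AIME \textbf{147}, 361 (1942); Acta Crystallogr. \textbf{2}, 163 (1949).
\bibitem{Bocquet} J.-L. Bocquet, arXiv:2505.17689.
\bibitem{Feldman} C. Feldman, M. L. Klein, and G. K. Horton, Phys. Rev. \textbf{184}, 910 (1969).
\bibitem{Quesnel} D. J. Quesnel, D. S. Rimai, and L. P. DeMejo, Phys. Rev. B \textbf{48}, 6795 (1993).
\bibitem{sums} J. E. Jones and A. E. Ingham, Proc. R. Soc. London A \textbf{107}, 636 (1925); R. D. Misra, Proc. Cambridge Philos. Soc. \textbf{36}, 173 (1940).
\bibitem{Howie} A. Howie and L. D. Marks, Philos. Mag. A \textbf{49}, 95 (1984).
\bibitem{Watson} G. N. Watson, Q. J. Math. \textbf{10}, 266 (1939).
\end{thebibliography}
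\end{document}
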